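\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\ee{\mathbb{E}}
\def\pp{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Anticoncentration of Fermion Sampling]{On the Anticoncentration Depth of Fermion Sampling with Local Random Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the output distribution of a brickwork circuit of Haar-random matchgates on a line of $n$ qubits. For the Fermion Sampling input of \textsc{Oszmaniec}, \textsc{Dangniam}, \textsc{Morales} and \textsc{Zimbor\'as}, who suggested that logarithmic depth might suffice, we prove that anticoncentration holds if and only if the depth $t$ is at least of order $n$. In this range the normalized collision probability is asymptotic to $2\exp(21n/(32\pi t))$. More generally, for a product of stabilizer states whose Majorana code has minimum distance $2r\ge4$, the threshold is $n^{2/r}$.
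\end{abstract}

\maketitle

\section{Introduction}

Sampling from random quantum circuits has become a standard route towards demonstrating quantum advantage. The known hardness arguments require \emph{anticoncentration}: with probability bounded away from zero, an output probability should be at least a fixed fraction of its mean. For Haar-random two-qubit gates on a line, \textsc{Dalzell}, \textsc{Hunter-Jones} and \textsc{Brand\~ao} \cite{DHB} showed that this happens at logarithmic depth.

Matchgate circuits, also known as active fermionic linear optics, can be simulated classically on basis states (\textsc{Valiant} \cite{Va}, \textsc{Terhal} and \textsc{DiVincenzo} \cite{TD}). In the Fermion Sampling scheme of \textsc{Oszmaniec}, \textsc{Dangniam}, \textsc{Morales} and \textsc{Zimbor\'as} \cite{ODMZ}, they are applied instead to copies of
\begin{equation}\label{magic}
\Psi_4=\big(|0011\rangle+|1100\rangle\big)/\sqrt2\,.
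\end{equation}
These authors proved anticoncentration when the whole circuit is Haar distributed on the matchgate group. They also reported numerical evidence for anticoncentration at far less than linear depth, and considered it plausible that logarithmic depth is enough.

Two related cases have been studied since. \textsc{Mathur} and \textsc{Kerenidis} \cite{MK} found a sharp logarithmic threshold for the collision probability when number-conserving gates act on uniformly random pairs of modes, so that there is no geometry. On a line with the vacuum as input, \textsc{Grevink} et al.\ \cite{Gr} found an obstruction to anticoncentration at small depth, and \textsc{Lami} \cite{La} proved that the brickwork circuit needs depth at least $cn^2/\log^2n$ for its collision probability to come within a constant factor of the Haar value. For the brickwork circuit with input \eqref{magic}, the anticoncentration depth has to our knowledge remained unknown. We determine it here, for \eqref{magic} and for a general class of stabilizer inputs.

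The setting is as follows. On $n$ qubits, put $\gamma_{2j-1}:=Z_1\cdots Z_{j-1}X_j$ and $\gamma_{2j}:=Z_1\cdots Z_{j-1}Y_j$. The indices $1,\dots,2n$ are called \emph{sites}, and $\gamma_S$ is the ordered product over a set $S$ of sites. Each $O\in SO(2n)$ determines a unitary $U$, up to a phase, by $U^*\gamma_yU=\sum_xO_{yx}\gamma_x$. A random matchgate on the qubits $j,j+1$ corresponds to a Haar-distributed element of $SO(4)$ acting on
$$G_j:=\{2j-1,2j,2j+1,2j+2\}\qquad(1\le j\le n-1)\,.$$
The brickwork circuit $U$ has $t\ge2$ layers, and layer $s$ consists of random matchgates on all $G_j$ with $j\equiv s\pmod2$. All gates are independent.

Fix a stabilizer state $\varphi$ on $m$ qubits which is an eigenvector of $Z_1\cdots Z_m$. The numbers $|\langle\varphi,\gamma_S\varphi\rangle|$ are $0$ or $1$. The sets $S$ giving $1$ form a binary linear code $\cC_0$ of length $2m$ and dimension $m$. Its words are even and the corresponding operators commute, so $\cC_0$ is self-dual; conversely, every self-dual code arises in this way (cf.\ \textsc{Bravyi}, \textsc{Terhal} and \textsc{Leemhuis} \cite{BTL}). We assume that $\cC_0$ has minimum distance $2r\ge4$ and write $W$ for its number of words of weight $2r$.

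Let $n$ be even and divisible by $m$, let $\psi:=\varphi^{\otimes n/m}$, and put
$$p(\xi):=|\langle\xi|U|\psi\rangle|^2\quad(\xi\in\{0,1\}^n)\,,\qquad \Gamma(n,t):=2^{n-1}\,\ee\sum_\xi p(\xi)^2\,.$$
Only the $2^{n-1}$ strings with the parity of $\psi$ can occur. We will see that $p(\xi)$ has the same law for all of them, so that $2^{n-1}p(\xi)$ has mean $1$ and second moment $\Gamma(n,t)$.

\begin{theorem}\label{thmA}
Let $n\to\infty$, and let $t=t_n$ satisfy $n\,t^{-r/2}\to\lambda\in[0,\infty)$. Then
$$\lim_{n\to\infty}\Gamma(n,t)=2\exp(\kappa\lambda)\,,\qquad\text{where}\quad\kappa:=\frac Wm\cdot\frac{(2r-1)!!}{(16\pi)^{r/2}}\,.$$
\end{theorem}

A large second moment alone does not exclude anticoncentration. The next result does.

\begin{theorem}\label{thmB}
If $n\,t^{-r/2}\to\infty$, then $2^{n-1}p(\xi)\to0$ in probability for any choice of strings $\xi=\xi_n$, and $\Gamma(n,t)\to\infty$.
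\end{theorem}

By the Paley--Zygmund inequality, $\pp(2^{n-1}p(\xi)\ge\frac12)\ge1/(4\Gamma(n,t))$ for strings of the right parity. Thus \emph{the circuit anticoncentrates if and only if $\liminf t/n^{2/r}>0$.}

For the state \eqref{magic}, each $Z_j$ has mean zero, and so has every other quadratic monomial, since it flips exactly two bits. Hence $m=4$, $r=2$, $W=14$, and
$$\Gamma(n,t)=(2+o(1))\exp\Big(\frac{21}{32\pi}\cdot\frac nt\Big)\qquad\text{whenever }n=O(t)\,.$$
For the brickwork circuit, the suggestion of \cite{ODMZ} therefore fails: no sublinear depth suffices. On the other hand, linear depth does suffice, although a Majorana operator has then spread over only about $\sqrt n$ sites. Other inputs do better. The Golay code gives a $12$-qubit state with threshold $\sqrt n$. Since self-dual codes of arbitrarily large distance exist (\textsc{MacWilliams}, \textsc{Sloane} and \textsc{Thompson} \cite{MST}), the exponent can be made arbitrarily small with blocks of constant size. We make no claim about the hardness of sampling.

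An exponential profile also appears in \cite{MK}, where it was observed that the input \eqref{magic} suppresses the slowest relaxation mode. That analysis uses the symmetry under all permutations of the modes, which is absent on a line. Our starting point is the known representation of second moments by random permutations (see \textsc{Wan} et al.\ \cite{WHLB}, \textsc{Paviglianiti} et al.\ \cite{Pa}, and \cite{La}), which turns $2\Gamma(n,t)$ into the expected size of the intersection of two codes. Sparse words contribute $e^{\kappa\lambda}$, and the main task is to evaluate the contribution of the dense words. Using a replica symmetry (cf.\ \textsc{Sierant}, \textsc{Turkeshi} and \textsc{Tarabunga} \cite{STT}), we split the input locally into finitely many phases. Four of them each reproduce the sparse contribution, and a Peierls argument shows that everything else is negligible.

\section{Random Permutations}

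In this section, we express $\Gamma(n,t)$ through a random permutation and collect the estimates we need for it. Constants $c,C>0$ may change from line to line. They may depend on $\varphi$ and on other fixed parameters, but not on $n$ or $t$. We put
$$\ell:=\min(\sqrt t,n)\,,\qquad\langle A\rangle:=\langle U\psi,AU\psi\rangle\,.$$
The sites belonging to one copy of $\varphi$ form a \emph{block}. Let $\cC$ be the direct sum of the copies of $\cC_0$ over the blocks, and let $\cD$ be the family of unions of pairs $\{2j-1,2j\}$.

We add to the even layers independent Haar rotations on $G_0:=\{1,2\}$ and $G_n:=\{2n-1,2n\}$. They can be absorbed into the preceding layer, so the law of $U$ is unchanged, and now the gates of each layer partition the sites.

The matrix of the circuit is $O=O_t\cdots O_1$. Its law is invariant under left and right multiplication by diagonal sign matrices $D$ with $\det D=1$. Indeed, it suffices to let $D$ flip two adjacent sites. These lie in a gate of layer $t$, which absorbs $D$, or in a gate of layer $t-1$, in which case we write $DO_tO_{t-1}=(DO_tD)(DO_{t-1})$. The same argument applies on the right. Since $\gamma_{2i-1}\gamma_{2j-1}$ flips the bits $i$ and $j$, the law of $p(\xi)$ depends only on the parity of $\xi$.

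Now replace each gate by an independent uniform permutation of its sites, and let $\sigma$ be the resulting permutation of $\{1,\dots,2n\}$.

\begin{lemma}\label{rep}
We have $\ee|\langle\gamma_S\rangle|^2=\sum_{T\in\cC}\pp(\sigma T=S)$ for every $S$, and
\begin{equation}\label{rep1}
2\Gamma(n,t)=\sum_{T\in\cC}\pp(\sigma T\in\cD)\,.
\end{equation}
\end{lemma}

\begin{proof}
A gate on $G$ with matrix $M$ sends $\gamma_S$ to $\sum_{S'}\det(M_{S\cap G,S'})\,\gamma_{(S\setminus G)\cup S'}$, where $S'$ runs through the subsets of $G$ of size $k=|S\cap G|$. A product of two of these minors does not change when a row of $M$ changes sign, so we may average it over the full orthogonal group. Sign changes of columns show that distinct minors are orthogonal. By symmetry and the Cauchy--Binet formula, each has second moment $\binom{|G|}k^{-1}$. Thus each gate averages the function $S\mapsto\ee|\langle\gamma_S\rangle|^2$ over the permutations of $G$. Initially this function is the indicator of $\cC$, which proves the first claim. Finally, $2^n\sum_\xi p(\xi)^2=\sum_{S\in\cD}|\langle\gamma_S\rangle|^2$ by Parseval's identity.
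\end{proof}

The \emph{trajectory} of a site is the sequence of its images under the successive layers. Two sites \emph{meet} if their trajectories enter a common gate in some layer. We write $\tau_{xy}$ for the transposition of $x$ and $y$. The next lemma applies equally to any run of consecutive layers in either order, with $t$ replaced by their number; in particular, it applies to $\sigma^{-1}$. Part (b) is a discrete-time form of an inequality of \textsc{Liggett} \cite[Chapter VIII]{Li}.

\begin{lemma}\label{walk}\mbox{}
\begin{enumerate}
\item[(a)] $q(x,y):=\pp(\sigma x=y)\le C\ell^{-1}e^{-2|x-y|/\ell}$.
\item[(b)] $\ee\prod_{x\in S}g(\sigma x)\le\prod_{x\in S}\ee g(\sigma x)$ for every set $S$ and every $g\ge0$.
\item[(c)] If the events $E_i$ are determined by the trajectories of pairwise disjoint sets of sites, then $\pp(\bigcap_iE_i)\le\prod_i\pp(E_i)^{1/4}$.
\item[(d)] $\pp(x\text{ and }y\text{ do not meet})\le C_0|x-y|/\ell$, with an absolute constant $C_0$.
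\item[(e)] Let $\{x_i,y_i\}$ be disjoint pairs. The event that at least one pair meets has a measure-preserving involution which at each point replaces $\sigma$ by $\sigma\tau_{x_iy_i}$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indices of the gates visited by a trajectory form a simple random walk on $\{0,\dots,n\}$, reflected at the ends. So (a) follows from the Gaussian bound for binomial probabilities and the method of images. Two such walks move independently until they meet, and reflection only decreases their distance. Hence (d) follows from the usual bound on the time which a lazy simple random walk needs to hit zero.

For one gate, (b) is Maclaurin's inequality between an elementary symmetric mean and the arithmetic mean. The general case follows by induction on the layers.

For (c), we use the inequality of \textsc{Finner} \cite{Fi}: if $h_i\ge0$ are functions of independent variables, and each variable enters at most four of them, then $\ee\prod h_i^{1/4}\le\prod(\ee h_i)^{1/4}$. Let $h_i(s)$ be the conditional probability of $E_i$ given the first $s$ layers. Given the first $s-1$ layers, it depends only on those gates of layer $s$ which the $i$th set enters, and each gate is entered by at most four sets. So $\prod_ih_i(s)^{1/4}$ is a supermartingale, which gives (c).

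For (e), take the first layer in which some pair meets, and the least such $i$. Precede the permutation at that gate by the transposition of the two incoming positions. This changes neither that layer number nor $i$.
\end{proof}

\begin{lemma}\label{pair}
Put $\rho_T(y):=\ell^{-1}\sum_{x\in T}e^{-|x-y|/\ell}$. For every set $T$ of sites,
$$\pp(\sigma T\in\cD)\le C^{|T|}\prod_{x\in T}\rho_T(x)^{1/2}\,.$$
\end{lemma}

\begin{proof}
Let $T\ne\emptyset$ and $g:=\rho_T^{-1/2}\one_T$. Since $\rho_T(x)\ge e^{-|x-y|/\ell}\rho_T(y)$, Lemma \ref{walk}(a) gives $\sum_xq(x,y)g(x)\le C\rho_T(y)^{1/2}$. By Lemma \ref{walk}(b) for $\sigma^{-1}$,
$$\pp(\sigma T=S)\prod_{x\in T}g(x)\le\prod_{y\in S}C\rho_T(y)^{1/2}\,.$$
The sum of the right-hand side over $S\in\cD$ is
$$\prod_j\Big(1+C^2\sqrt{\rho_T(2j-1)\rho_T(2j)}\Big)\le\exp\Big(C^2\sum_y\rho_T(y)\Big)\,,$$
and $\sum_y\rho_T(y)\le C|T|$.
\end{proof}

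For sets of bounded size we need the exact asymptotics. The constant $(16\pi t)^{-1/2}$ for a single pair also appears in \cite{La}.

\begin{lemma}\label{llt}
Fix $j\ge1$. Let $T$ be a union of $j$ sets of size $2r$, each contained in a block, at distance at least $t^{2/3}$ from one another and from the sites $1$ and $2n$. Then, as $t\to\infty$, uniformly in $n$ and $T$,
$$\pp(\sigma T\in\cD)=(1+o(1))\big((2r-1)!!\,(16\pi t)^{-r/2}\big)^j\,.$$
\end{lemma}

\begin{proof}
Here $\ell=\sqrt t$. Write $T=\{x_1,\dots,x_k\}$ with $k=2rj$. For tuples $y$ of distinct sites, put $P(y):=\pp(\sigma x_i=y_i\text{ for all }i)$.

With probability tending to one, none of the $k$ walks of gate indices reaches an end of the chain. Away from the ends they are martingales with increments $\pm1$, and two increments are conditionally uncorrelated unless the walks are at the same gate. By Lemma \ref{walk}(a),(b), this has probability $O(s^{-1/2})$ in layer $s$. The martingale central limit theorem therefore shows that $((\sigma x_i-x_i)/(2\sqrt t))_i$ converges in law to a standard Gaussian vector.

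Next, write $\sigma=\sigma''\sigma'$, where each factor contains about half of the layers. The $k$-point transition probabilities of $\sigma'$ are $O(t^{-k/2})$ by Lemma \ref{walk}(a),(b). Applying parts (d) and (e) to $(\sigma'')^{-1}$, we get
$$|P(y)-P(\tau_{uv}y)|\le Ct^{-k/2}\,|u-v|/\sqrt t\,.$$
By correcting one coordinate at a time, we can pass from $y$ to $y'$ with at most $k$ transpositions of length $O(|y-y'|)$. Thus $t^{k/2}P(y)$ is uniformly Lipschitz in $y/\sqrt t$. Averaging over small cubes and using the weak convergence, we obtain
\begin{equation}\label{llt1}
P(y)=\prod_{i=1}^kg_t(y_i-x_i)+o(t^{-k/2})\,,\qquad g_t(u):=(8\pi t)^{-1/2}e^{-u^2/(8t)}\,,
\end{equation}
uniformly for $y-x=O(\sqrt t)$.

Fix a large $R$. By Lemma \ref{walk}(a),(b), we have $\pp(\sigma T=S)\le\prod_{y\in S}C\rho_T(y)$. So the sets $S\in\cD$ with a point farther than $R\sqrt t$ from $T$ contribute at most $Ce^{-R}t^{-k/4}$. The probability that some $x_i$ moves by $t^{2/3}/2$ or more is smaller than any power of $t$. In the remaining case, each of the $j$ sets stays within $R\sqrt t$ of its initial position and is paired within itself, and \eqref{llt1} applies to the $O(t^{k/4})$ relevant tuples. There are $(2r-1)!!$ pairings of each set. Each pair can occupy a qubit in two ways, and so contributes, as $R\to\infty$, the factor $2\sum_ig_t(2i)^2\sim\int g_t^2=(16\pi t)^{-1/2}$.
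\end{proof}

\section{Product Expansions}

In this section and the next, we assume that $nt^{-r/2}$ is bounded and that $n$ is large. Then $\ell\le n\le C\ell^r$. We put
$$\Lambda:=\log n\,,\quad L:=\ell\Lambda^2\,,\quad K:=\ell\Lambda^{-5}\,,\quad\eta:=\frac1{4r}\,,\quad\alpha:=\frac\eta4\,.$$
We divide the sites into \emph{boxes}, which are intervals made of whole blocks, with lengths between $L$ and $3L$. If $2n<L$, there is just one box. In either case $\ell\le|B|\le3L$ for every box $B$.

Attach to each site a copy of $\mathbb C^2$ with basis $e_0,e_1$, and identify a set $T$ with the basis tensor having $e_1$ exactly on $T$. Let $w_0$, $w_B$, $w$ and $\one_\cD$ be the indicator vectors of $\cC_0$, of the part of $\cC$ on a box $B$, of $\cC$ and of $\cD$. Permutations act on the tensor factors, and \eqref{rep1} becomes
\begin{equation}\label{rep2}
2\Gamma(n,t)=\ee\langle\one_\cD,\sigma w\rangle\,,\qquad w=\bigotimes_Bw_B\,.
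\end{equation}
For unit vectors in $\mathbb C^2$, considered up to a phase, we use the metric $\dist(u,u'):=(1-|\langle u,u'\rangle|^2)^{1/2}$.

\begin{lemma}\label{code}
We have $|\langle u_1\otimes\dots\otimes u_{2m},w_0\rangle|\le1$ for all unit vectors $u_i$. The set $\cP$ of points $u$ with $|\langle u^{\otimes2m},w_0\rangle|=1$ is finite, and for some $\nu\ge2$,
\begin{equation}\label{loj}
|\langle u^{\otimes2m},w_0\rangle|\le\exp(-c\dist(u,\cP)^\nu)\,.
\end{equation}
The real points of $\cP$ are $e_0$, $e_1$ and $(e_0\pm e_1)/\sqrt2$. Each of them is of the form $He_0$ with $H$ real orthogonal and $H^{\otimes2m}w_0=w_0$.
\end{lemma}

\begin{proof}
After reordering the coordinates, $\cC_0=\{(a,aM):a\in\mathbb F_2^m\}$. Self-duality gives $MM^T=I$, so $M$ is invertible. The first claim is now the Cauchy--Schwarz inequality.

If equality holds for $u^{\otimes2m}$ with $u$ proportional to $(1,z)$, then the vectors $(\bar z^{|a|})_a$ and $(z^{|aM|})_a$ are proportional. Taking $a=0$ shows that they are equal. Taking $|a|=1$ gives $\bar z=z^k$ with a fixed $k\ge3$. This equation has finitely many solutions, and the real ones are among $0,\pm1$.

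The vector $w_0$ is fixed by the bit flip on all sites, since $\cC_0$ contains the all-one word. It is fixed by the Hadamard matrix on all sites, since $\cC_0$ is self-dual. Products of these two matrices map $e_0\in\cP$ to the four points listed.

Finally, a non-negative real analytic function on a compact analytic manifold is bounded below by a multiple of a power of the distance to its zero set (\textsc{\L ojasiewicz} \cite{Lo}). Applied to $1-|\langle u^{\otimes2m},w_0\rangle|^2$, this gives \eqref{loj}.
\end{proof}

We call the points $\omega\in\cP$ \emph{phases} and complete each to an orthonormal basis $\omega,\omega^\perp$. For a real phase we take the basis $He_0,He_1$. In the associated product basis, the sites carrying $\omega^\perp$ are called \emph{excited}. On a given box, let $P_{\omega,j}$ be the orthogonal projection onto the span of the basis tensors with $j$ excited sites, and put $Q_{\omega,k}:=\sum_{j\le k}P_{\omega,j}$.

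A \emph{singlet} on two sites is the vector $e_0\otimes e_1-e_1\otimes e_0$. An \emph{atom} is a tensor product of singlets on disjoint pairs $\{x_i,y_i\}$ and unit vectors on the remaining sites. By Lemma \ref{walk}(e), averaging over $\sigma$ annihilates an atom on the event that one of these pairs meets. We therefore give an atom $a$ the weight
$$\wt(a):=\prod_i2\,\big(C_0|x_i-y_i|/\ell\big)^\alpha\,,$$
and define a norm on the tensors over any set of sites by
$$\|v\|_*:=\min\Big\{\sum_j|c_j|\wt(a_j):\ v=\sum_jc_ja_j\text{ with atoms }a_j\Big\}\,.$$
The minimum exists by compactness, and $\|v\otimes v'\|_*\le\|v\|_*\|v'\|_*$. A $2\times2$ matrix applied at both sites of a singlet multiplies it by the determinant. In particular, the norm is invariant when the same unitary is applied at all sites.

On $b$ sites, let $\Sym$ be the average of all permutations. By Schur's lemma,
\begin{equation}\label{sym1}
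\Sym v=(b+1)\int\langle u^{\otimes b},v\rangle\,u^{\otimes b}\,du\,,
\end{equation}
where $du$ is the uniform probability measure on unit vectors. Each permutation is a product $\tau_1\cdots\tau_j$ of fewer than $b$ transpositions, and
\begin{equation}\label{sym2}
1-\tau_1\cdots\tau_j=\sum_{i=1}^j(1-\tau_i)\,\tau_{i+1}\cdots\tau_j\,.
\end{equation}
Moreover, $(1-\tau_{xy})v$ is the singlet on $\{x,y\}$ tensored with the difference of two tensors, each obtained from $v$ by fixing its indices at $x$ and $y$.

\begin{lemma}\label{wall}
There are $d\in\mathbb N$ and $\delta\in(0,1)$ with the following property. Let $v$ be a product of $2d$ unit vectors whose sites lie in an interval of length $\delta\ell$. If $d$ of them are within $\delta$ of one phase and the others are within $\delta$ of a different phase, then $\|v\|_*\le\frac12$.
\end{lemma}

\begin{proof}
Take $\delta$ below a third of the least distance between phases. Then $|\langle u^{\otimes2d},v\rangle|\le\theta_0^d$ for all $u$, where $\theta_0<1$ depends only on $\cP$. By \eqref{sym1}, $\|\Sym v\|_*\le(2d+1)\theta_0^d$. By \eqref{sym2}, $\|v-\Sym v\|_*\le8d(C_0\delta)^\alpha$. Choose first $d$ large and then $\delta$ small.
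\end{proof}

We call a set of $2d$ sites as in Lemma \ref{wall} a \emph{mixed group}. The next lemma says that, in the norm $\|\cdot\|_*$, the vector $w_B$ is concentrated near the phases.

\begin{lemma}\label{local}
Fix $A\ge5$, and put $k:=\ell\Lambda^{-A}$ and $A':=(\nu+1)(A+2)$. Let $X$ be the operator $1-\sum_{\omega\in\cP}Q_{\omega,k}$ or one of the operators $Q_{\omega,K}-Q_{\omega,k}$. Then, for every box $B$,
$$\|Xw_B\|_*\le\exp(-\ell\Lambda^{-A'})\,.$$
\end{lemma}

\begin{proof}
We begin with a bound for the projections. For an atom $a$ with $\mu$ singlets and unit vectors $a_x$, put $D_\omega:=\mu+\sum_x\dist(a_x,\omega)^2$. The generating function $\sum_jz^jP_{\omega,j}$ applies at each site the matrix which fixes $\omega$ and multiplies $\omega^\perp$ by $z$. It therefore sends $a$ to an atom of the same weight, times a scalar of modulus
$$|z|^\mu\prod_x\big(1+(|z|^2-1)\dist(a_x,\omega)^2\big)^{1/2}\,.$$
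Cauchy's formula on the circles of radii $1$, $e$ and $1/e$ gives
\begin{equation}\label{cauchy}
\|P_{\omega,j}a\|_*\le\wt(a)\min\big(1,\ e^{4D_\omega-j},\ e^{j-D_\omega/3}\big)\,.
\end{equation}
In particular, $\|Xv\|_*\le Cn\|v\|_*$ for all $v$.

Next, we expand $w_B$ into atoms. Divide $B$ into \emph{cells}, which are intervals made of whole blocks, with lengths between $\ell^{\alpha/2}$ and $3\ell^{\alpha/2}$. Let $v$ be the factor of $w_B$ on a cell of length $b$. Write $v=\Sym v+(1-\Sym)v$, use \eqref{sym1} and \eqref{sym2}, and repeat the procedure on the resulting tensors over $b-2$ sites. This represents $v$ as a sum over $\mu\ge0$ of integrals of multiples of atoms, each having $\mu$ singlets and one unit vector $u$ on all other sites. The $\mu$th integral is taken with respect to a positive measure of mass at most $(b+1)(2b)^\mu$. Up to sign, the coefficient of an atom is the inner product of $v$ with a product of unit vectors, $b-2\mu$ of which equal $u$. By Lemma \ref{code}, its modulus is at most
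$$\min\Big(1,\ \exp\big(-c\,(b/(2m)-2\mu)\dist(u,\cP)^\nu\big)\Big)\,.$$
Since $b(b/\ell)^\alpha\to0$, such an atom has weight at most $(4b)^{-\mu}$. By the \emph{mass} of a part of the expansion we mean the integral of the modulus of the coefficient times the weight. The total mass for the cell is at most $2(b+1)$.

Put $\varepsilon:=\Lambda^{-A-2}$, so that $\varepsilon^2|B|\le k/100$. Call an atom on the cell \emph{regular of type $\omega$} if $\mu\le\varepsilon^2b$ and $\dist(u,\omega)\le\varepsilon$. The atoms which are not regular of any type have mass at most
$$2(b+1)\big(2^{-\varepsilon^2b}+e^{-c\varepsilon^\nu b}\big)\le4(b+1)e^{-c\varepsilon^\nu b}\,.$$
Now take the tensor product over the cells, and define $E$ by $e^E=\prod_{\text{cells}}6(b+1)$. Then $E=O(\ell^{1-\alpha/2}\Lambda^3)$. The expansion of $w_B$ has mass at most $e^E$. The atoms whose irregular cells cover at least $k/100$ sites have mass at most $\exp(E-c\varepsilon^\nu k)$.

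Let $a$ be one of the other atoms. Give each site which lies in a regular cell and outside the singlets the type of its cell. At most $3k/100$ sites remain without a type. There are two cases.

Suppose first that all but $k/20$ of the typed sites have the same type $\omega$. Then $D_\omega\le k/8$, while $D_{\omega'}\ge c\ell$ for $\omega'\ne\omega$. By \eqref{cauchy} and since $K=o(\ell)$,
$$\sum_{j>k}\|P_{\omega,j}a\|_*+\sum_{\omega'\ne\omega}\sum_{j\le K}\|P_{\omega',j}a\|_*\le Ce^{-k/2}\wt(a)\,.$$
The left-hand side bounds $\|Xa\|_*$ for each of our operators $X$.

Otherwise, for every $\omega$, more than $k/20$ sites have a type different from $\omega$. Divide $B$ into $O(\Lambda^2)$ intervals with lengths between $\delta\ell/4$ and $\delta\ell/2$. In each, select a most frequent type; it occurs at least $c\ell$ times. If two adjacent intervals have different selected types, they contain $c\ell$ disjoint mixed groups. If all selected types agree, then some interval contains $ck/\Lambda^2$ sites of one other type, and hence $ck/\Lambda^2$ disjoint mixed groups. Either way, Lemma \ref{wall} gives $\|a\|_*\le\exp(-ck/\Lambda^2)\wt(a)$.

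Altogether,
$$\|Xw_B\|_*\le Cne^E\big(e^{-c\varepsilon^\nu k}+e^{-k/2}+e^{-ck/\Lambda^2}\big)\,.$$
Since $\varepsilon^\nu k=\ell\Lambda^{2-A'}$ and $\ell\ge cn^{1/r}$, the lemma follows.
\end{proof}

We finish with the estimate for sparse words. For a set $T$ put $k_B:=|T\cap B|$, and let $\cC'$ consist of the words $T\in\cC$ with $k_B\le K$ for all boxes. We use the convention $0^0=1$.

\begin{lemma}\label{sparse}
For every set $T$,
\begin{equation}\label{sparse1}
\pp(\sigma T\in\cD)\le\prod_B(Ck_B/\ell)^{k_B/2}\,.
\end{equation}
For $\theta\in\{\frac12,\frac12-\eta\}$ and any fixed $C_1$,
\begin{equation}\label{sparse2}
\sum_{T\in\cC'}\prod_B(C_1k_B/\ell)^{\theta k_B}\le\exp(Cn\ell^{-2r\theta})\,.
\end{equation}
\end{lemma}

\begin{proof}
Number the boxes from left to right. On the $i$th box we have $\rho_T\le C\tilde k_i/\ell$, where $\tilde k_i:=\sum_je^{-|i-j|}k_j$. As $\prod_i(\tilde k_i/k_i)^{k_i}\le\exp(\sum_i\tilde k_i)\le e^{C|T|}$, Lemma \ref{pair} gives \eqref{sparse1}.

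For $0<z\le1$, the weight enumerator of the code on $B$ is at most $\exp(C|B|z^{2r})$. Taking $z^{2r}=k/|B|$, we see that there are at most $C^k(|B|/k)^{k/(2r)}$ words of weight $k$. There are none for $0<k<2r$. Thus the sum in \eqref{sparse2} is at most $\prod_B(1+\sum_{2r\le k\le K}u_k)$, where
$$u_k:=\Big(C(|B|/\ell)^{1/(2r)}(k/\ell)^{\theta-1/(2r)}\Big)^k\,.$$
Since $r\ge2$, we have $\theta-1/(2r)\ge1/8$. In the range of summation, it follows that $u_{k+1}/u_k\le C\Lambda^{1/2}\Lambda^{-5/8}\le\frac12$. Hence $\sum_ku_k\le2u_{2r}\le C|B|\ell^{-2r\theta}$, which proves \eqref{sparse2}.
\end{proof}

\section{The Proof of Theorem \ref{thmA}}

The theorem will follow from a reduction to sparse words.

\begin{proposition}\label{four}
If $nt^{-r/2}$ is bounded, then
$$2\Gamma(n,t)=4\sum_{T\in\cC'}\pp(\sigma T\in\cD)+o(1)\,.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmA}]
Note that $n\ell^{-r}\to\lambda$. By Lemma \ref{sparse} with $\theta=\frac12$, the sum $\sum_{T\in\cC'}2^{|T|}\pp(\sigma T\in\cD)$ is bounded. We may therefore pass to the limit separately for each weight $k=|T|$. For fixed $k$, the restriction to $\cC'$ is eventually void.

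The empty word contributes $1$. There are $O(n^j)$ words which are non-zero on exactly $j$ blocks, and they have weight at least $2rj$. By \eqref{sparse1}, those of weight $k$ contribute $O(n^j\ell^{-k/2})$. For $j\ge1$, this tends to zero if $k>2rj$ or $\lambda=0$.

Now let $\lambda>0$ and $k=2rj$. There are $\binom{n/m}jW^j$ such words. Since $n\ge ct$, all but $o(n^j)$ of them satisfy the hypothesis of Lemma \ref{llt}, and the exceptions are negligible by \eqref{sparse1}. So these words contribute $(\kappa\lambda)^j/j!$ in the limit. Summing over $j$ gives $e^{\kappa\lambda}$, and Proposition \ref{four} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{four}]
Put $h:=\ell\Lambda^{-7(\nu+1)}$ and $K':=h\Lambda^{-2}$. On each box, write
$$w_B=\sum_{\omega\in\cP}Q_{\omega,K'}w_B+\sum_{\omega\in\cP}(Q_{\omega,K}-Q_{\omega,K'})w_B+\Big(1-\sum_{\omega\in\cP}Q_{\omega,K}\Big)w_B\,.$$
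We give these terms the labels $(\omega,\mathrm{low})$, $(\omega,\mathrm{high})$ and $\star$. By Lemma \ref{local}, the term $\star$ has norm at most $e^{-h}$. Each high term has norm at most $e^{-h'}$, where $h'=o(h)$ is $\ell$ divided by a fixed power of $\Lambda$. Inserting the decomposition into \eqref{rep2}, we obtain a sum over all labellings of the boxes.

Call a labelling \emph{pure} if all boxes have the same real phase $\omega=He_0$. The operator $H^{\otimes2n}$ commutes with $\sigma$ and fixes $w$. It also fixes $\one_\cD=(e_0\otimes e_0+e_1\otimes e_1)^{\otimes n}$. So each of the four real phases contributes
$$\ee\Big\langle\one_\cD,\ \sigma\bigotimes_BQ_{e_0,K}w_B\Big\rangle=\sum_{T\in\cC'}\pp(\sigma T\in\cD)\,.$$
It remains to show that the other labellings contribute $o(1)$.

\medskip\noindent\emph{Step 1: Classes of labellings.}
Call a box \emph{bad} if it has the label $\star$, or a non-real phase, or a real phase and a neighbour with a different real phase. A labelling which is not pure has a bad box. Consider the maximal runs of consecutive boxes which are bad or high. The \emph{core} is the union of those runs which contain a bad box. The \emph{rim} consists of the boxes outside the core which are adjacent to it. The remaining boxes form the \emph{bulk}.

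Let $\beta\ge1$ be the number of bad boxes and $\beta'$ the number of other boxes in the core. There are at most $2\beta$ rim boxes, and they are all low. Each bulk box has a real phase, which it shares with its neighbours. Hence the phases in the bulk are determined by those on the rim.

We put labellings into one class if they have the same core and the same labels on the core and the rim. There are at most $(Cn)^j$ classes with $\beta+\beta'=j$. Since $\sum_{j\ge1}(Cn)^je^{-h'j}\to0$, it suffices to prove that each class contributes at most
\begin{equation}\label{goal}
\exp\big(-h'(\beta+\beta')\big)
\end{equation}
in absolute value.

\medskip\noindent\emph{Step 2: Expansion into atoms.}
Fix a class. On the boxes labelled $\star$, and on the $\beta'$ core boxes which are not bad, use expansions attaining the norm $\|\cdot\|_*$. Expand every other box in the product basis of its phase. By Lemma \ref{code}, the coefficients in these bases have modulus at most $1$. There are at most $n^{2K}$ terms for a bad box and at most $n^{2K'}$ for a rim box. In the bulk, the excited sites form a word $T\in\cC'$, and $T$ determines the labels low and high there. Let $T'$ be the set of excited sites on the rim, so that $|T'|\le2\beta K'$.

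Suppose that two adjacent boxes have different real phases. Since $K=o(\ell)$, the unexcited sites within $\delta\ell/2$ of their common boundary contain $c\ell$ disjoint mixed groups. We expand these further according to Lemma \ref{wall}, which gains a factor $e^{-c\ell}$. Groups belonging to different boundaries are disjoint, and the number of such boundaries is at least half the number of bad boxes with a real phase.

We have now written the class as a linear combination of atoms. None of them has a singlet touching the rim, the bulk, or a box with a non-real phase.

\medskip\noindent\emph{Step 3: The bound for one atom.}
Given $\sigma$, call $x$ and $y$ \emph{partners} if $\{\sigma x,\sigma y\}$ is of the form $\{2j-1,2j\}$. For a product of unit vectors,
\begin{equation}\label{factors}
\Big\langle\one_\cD,\ \sigma\bigotimes_xu_x\Big\rangle=\prod_{\{x,y\}\text{ partners}}u_x^Tu_y\,,
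\end{equation}
and all factors have modulus at most $1$.

Call a site \emph{far} if its partner is at distance at least $L/3$, and let $F$ be the number of far sites. Of two far partners, at least one is moved by $L/7$ or more. For a given site, such a displacement has probability at most $Ce^{-c\Lambda^2}$ by Lemma \ref{walk}(a). Expanding a product over the sites and using Lemma \ref{walk}(c), we get
\begin{equation}\label{far}
\ee\,(2\ell)^{F/\eta}\le\big(1+C(2\ell)^{2/\eta}e^{-c\Lambda^2}\big)^{2n}\le2\,.
\end{equation}

Let $a$ be one of our atoms, with $\mu$ singlets. It is a signed sum of $2^\mu$ products of unit vectors, to each of which we apply \eqref{factors}.

Consider a box $B$ with a non-real phase $\omega$. Then $|\omega^T\omega|\le\kappa_0$ for a constant $\kappa_0\in[\frac14,1)$. A site in the middle third of $B$ which is not far has its partner in $B$; this is also true if $B$ is the only box. If $B$ contains $F_B$ far sites, then at least $(|B|/4-2K-F_B)/2$ factors in \eqref{factors} come from two unexcited sites of $B$. Their product has modulus at most $e^{-c\ell}2^{F_B}$. Let $\beta_1$ be the number of boxes with a non-real phase.

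Next, consider a site of $T$ which is not far. Its partner lies in the bulk or the rim, in a box with the same real phase $\omega$. Since $\omega^T\omega^\perp=0$, the product \eqref{factors} vanishes unless this partner is excited. So if the product is non-zero, these sites and their partners form a set $S\subset T\cup T'$ with $\sigma S\in\cD$ and $|T\setminus S|\le F$. Consequently,
$$|\langle\one_\cD,\sigma a\rangle|\le2^\mu e^{-c\ell\beta_1}(2\ell)^F\sum_{S\subset T\cup T'}\ell^{-|T\setminus S|}\,\one_{\{\sigma S\in\cD\}}\,.$$

Let $\mathcal N$ be the event that none of the singlet pairs of $a$ meets. Since $a$ is antisymmetric in each of these pairs, Lemma \ref{walk}(e) gives
$$\ee\langle\one_\cD,\sigma a\rangle=\ee\big(\one_{\mathcal N}\langle\one_\cD,\sigma a\rangle\big)\,.$$
By Lemma \ref{walk}(c),(d), we have $2^\mu\pp(\mathcal N)^\eta\le\wt(a)$. H\"older's inequality with exponents $1/\eta$, $1/\eta$ and $1/(1-2\eta)$, together with \eqref{far}, yields
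$$|\ee\langle\one_\cD,\sigma a\rangle|\le2\wt(a)\,e^{-c\ell\beta_1}\sum_{S\subset T\cup T'}\ell^{-|T\setminus S|}\,\pp(\sigma S\in\cD)^{1-2\eta}\,.$$
We apply \eqref{sparse1} to $S$ and put $\theta:=\frac12-\eta$. The factors from the rim are at most $1$. In a bulk box, each site of $T$ contributes at most $(Ck_B/\ell)^\theta$, whether or not it belongs to $S$; here $k_B=|T\cap B|$. There are $2^{|T|+|T'|}$ sets $S$, and $2^{|T|}$ can be absorbed into the constant. Therefore
\begin{equation}\label{atom}
|\ee\langle\one_\cD,\sigma a\rangle|\le2\wt(a)\,e^{-c\ell\beta_1}\,2^{2\beta K'}\prod_B(Ck_B/\ell)^{\theta k_B}\,.
\end{equation}

\medskip\noindent\emph{Step 4: Summation.}
By \eqref{sparse2}, the sum over $T$ of the product in \eqref{atom} is at most $\exp(Cn\ell^{1/2-r})\le\exp(C\sqrt\ell)$. Let $\beta_0$ be the number of boxes labelled $\star$. Every other bad box has received a factor $e^{-c\ell}$, in Step 2 or in Step 3. So the class contributes at most
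$$2e^{C\sqrt\ell}\,(2n^2)^{2\beta K'}\,e^{-h\beta_0}\,\big(n^{2K}e^{-c\ell}\big)^{\beta-\beta_0}\,e^{-h'\beta'}\,.$$
Now $K\Lambda$ and $h$ are $o(\ell)$, while $K'\Lambda$, $\sqrt\ell$ and $h'$ are $o(h)$. As $\beta\ge1$, the last expression is bounded by \eqref{goal} for large $n$.
\end{proof}

\section{The Proof of Theorem \ref{thmB}}

We will show that the output is noticeably non-uniform on each of many independent intervals. For this we need higher moments of the entries of $O$, which we obtain by the method of \textsc{Nash} \cite{Na}.

\begin{lemma}\label{nash}
Fix $k\ge1$. If $y$ is at distance at least $10t$ from the sites $1$ and $2n$, then $\ee\,O_{yx}^{2k}\le Ct^{-k/2}e^{-|x-y|/\sqrt t}$ for all $x$.
\end{lemma}

\begin{proof}
We may suppose that $|x-y|\le3t$, since otherwise $O_{yx}=0$. The ends of the chain then play no role, and we work on $\mathbb Z$. Let $v(s)$ be the column of $O_s\cdots O_1$ indexed by $x$. For $z\in\mathbb Z^k$ put
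$$\mu(z):=\ee\prod_ig_{z_i}^2\,,\qquad h_s(z):=\mu(z)^{-1}\,\ee\prod_iv_{z_i}(s)^2\,,$$
where the $g_j$ are independent standard Gaussians. Note that $1\le\mu\le(2k-1)!!$.

A gate preserves the norm of the part of the vector on which it acts, and makes its direction uniform. It also preserves the law of $(g_j)$. Hence $h_s=\Pi_sh_{s-1}$, where $\Pi_s$ is the orthogonal projection in $L^2(\mu)$ which averages over products of $k$ gates of layer $s$.

Every edge of $\mathbb Z^k$ lies in such a product for layer $s$ or for layer $s+1$, and $h_s$ is constant on those for layer $s$. Thus, for $s\ge1$,
$$\|\nabla h_s\|_2^2\le C\|h_s-\Pi_{s+1}h_s\|_\mu^2=C\big(\|h_s\|_\mu^2-\|h_{s+1}\|_\mu^2\big)\,.$$
The Nash inequality on $\mathbb Z^k$ states that $\|h\|_2^{2+4/k}\le C\|\nabla h\|_2^2\|h\|_1^{4/k}$ for finitely supported $h$. Since $\|h_s\|_1\le1$, the numbers $a_s:=\|h_s\|_\mu^2$ satisfy $a_s-a_{s+1}\ge ca_s^{1+2/k}$. It follows that $a_s\le Cs^{-k/2}$.

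The same bound holds for the layers in reverse order, started at $(y,\dots,y)$. Splitting the circuit in the middle and using the Cauchy--Schwarz inequality, we obtain $\ee\,O_{yx}^{2k}\le Ct^{-k/2}$ for every $k$. Finally, $\ee\,O_{yx}^2=q(x,y)$, so the lemma follows from Lemma \ref{walk}(a) and the inequality $(\ee\,O_{yx}^{2k})^2\le\ee\,O_{yx}^2\cdot\ee\,O_{yx}^{4k-2}$.
\end{proof}

We will also use the inequality of \textsc{Bonami} \cite{Bo}: a real polynomial $g$ of degree $k$ in independent uniform signs satisfies $\|g\|_4\le3^{k/2}\|g\|_2$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Passing to subsequences, we may assume that $t$ is constant or that $t\to\infty$. Choose as many intervals $I$ of $10m\lceil t^{r/2}\rceil$ qubits as possible, separated by at least that distance from one another and from the ends. Their number tends to infinity. Let $f_I$ be the density of the marginal of $p$ on $I$ with respect to the uniform law. Its Fourier--Walsh coefficients are the numbers $\langle Z_A\rangle$, $A\subset I$, where $Z_A:=\prod_{j\in A}Z_j$.

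The backward light cones of the intervals involve disjoint sets of gates and disjoint input blocks. Hence the random functions $f_I$ are independent, and for fixed $U$ the marginal of $p$ on the union of the intervals is a product measure. We claim that
\begin{equation}\label{claim}
\pp\big(\|f_I-1\|_1\ge c\big)\ge c\,,
\end{equation}
where norms of $f_I$ refer to the uniform law.

Suppose first that $t$ is constant, and let $A\subset I$ be the set of qubits of a block. The whole block is a word of $\cC$, and $\sigma$ fixes it with probability at least $c$. By Lemma \ref{rep}, $\ee\langle Z_A\rangle^2\ge c$. Since $|\langle Z_A\rangle|\le\min(1,\|f_I-1\|_1)$, the claim follows.

Now let $t\to\infty$. The law of $f_I$ is unchanged if we cut the chain down to one whose length is of order $t^{r/2}$ and which contains the light cone, removing a multiple of $2m$ qubits at either end. Applying Theorem \ref{thmA} to the shorter chain, we get
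\begin{equation}\label{ltwo}
\ee\|f_I\|_2^2=\sum_{A\subset I}\ee\langle Z_A\rangle^2\le C\,.
\end{equation}

Put $V:=\sum_{A\subset I,\,|A|=r}\langle Z_A\rangle^2$. The words of weight $2r$ in the middle third of $I$ cannot leave $I$. So Lemmas \ref{rep} and \ref{llt} give $\ee V\ge c$.

To bound $\ee V^2$, let $\hat A$ be the set of the $2r$ sites of $A$. Then
$$\langle Z_A\rangle=\sum_{T\in\cC,\,|T|=2r}\pm\det O_{\hat A,T}\,.$$
By the sign invariance from Section 2, we may multiply the columns of $O$ by independent uniform signs; the sign of a column outside the light cone corrects the determinant. Let $x_T$ be any site of $T$. Bonami's inequality, followed by H\"older's inequality and Lemma \ref{nash} with $k=4r$, gives
\begin{align*}
\big(\ee\langle Z_A\rangle^4\big)^{1/2}&\le C\sum_T\big(\ee(\det O_{\hat A,T})^4\big)^{1/2}\\
&\le Ct^{-r}\sum_T\prod_{j\in A}e^{-c|2j-x_T|/\sqrt t}\,.
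\end{align*}
Summing over $A$, we find that $(\ee V^2)^{1/2}\le C|I|t^{-r/2}\le C$.

By the Paley--Zygmund inequality and \eqref{ltwo}, we therefore have $V\ge c$ and $\|f_I\|_2\le C$ simultaneously with probability at least $c$. Let $g$ be the homogeneous part of $f_I$ of degree $r$. Then
$$V=\langle f_I-1,g\rangle\le\|f_I-1\|_{4/3}\|g\|_4\le3^{r/2}\,\|f_I-1\|_1^{1/2}\,\|f_I-1\|_2^{1/2}\,V^{1/2}\,.$$
This proves \eqref{claim}.

The Hellinger affinity of two laws can only increase when we pass to marginals, and it is multiplicative for product measures. Hence
$$\ee\sum_\xi\sqrt{2^{-n}p(\xi)}\le\prod_I\ee\Big(1-\tfrac14\|f_I-1\|_1^2\Big)^{1/2}\longrightarrow0\,.$$
The left-hand side equals $\frac12\,\ee\sqrt{2^np(\xi)}$ for any string $\xi$ of the right parity, so $2^{n-1}p(\xi)\to0$ in probability. Since this variable has mean $1$, the Paley--Zygmund inequality shows that its second moment $\Gamma(n,t)$ tends to infinity.
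\end{proof}

\end{document}
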